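\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\ord}{\operatorname{ord}}

\title[Uniqueness for quantum Teichm\"uller spaces]
{The uniqueness property for quantum Teichm\"uller spaces:
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quantum Teichm\"uller space of a punctured surface is assembled
from one division algebra for each ideal triangulation, by means of
coordinate change isomorphisms. According to a theorem of Bai,
composition and locality determine these isomorphisms up to a rescaling
and an inversion of the generators. We give a short proof, whose main
step takes place in a single hexagon. We also show that, with two or
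more punctures, the statement is false at triangulations containing a
self-folded triangle, and we prove the corrected statement under the
original hypotheses.
\end{abstract}

\maketitle

Let $S$ be a closed connected oriented surface with $p\geq1$ points
removed, and let $\Bbbk=\mathbb C(q)$, where $q$ is an indeterminate.
The Teichm\"uller space of $S$ was quantized by Chekhov and Fock
\cite{CF} and by Kashaev \cite{Kas}. In the exponential version of
Bonahon and Liu \cite{BL,Liu}, each ideal triangulation $\lambda$ of
$S$ carries a division algebra $\F_\lambda$ over $\Bbbk$. Its
generators $X_j$, one for each edge, are skew-commuting analogues of
the shear coordinates. The \emph{quantum Teichm\"uller space} results
from identifying all the $\F_\lambda$ through the following
isomorphisms.

\begin{theorem}[Chekhov--Fock, Kashaev, Liu; see \cite{Liu,Bai}]
\label{thm:exist}
To all pairs of indexed ideal triangulations one can associate
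$\Bbbk$-algebra isomorphisms
$\Phi_{\lambda\lambda'}\colon\F_{\lambda'}\to\F_\lambda$ such that:
\begin{enumerate}
\item $\Phi_{\lambda\lambda''}
=\Phi_{\lambda\lambda'}\circ\Phi_{\lambda'\lambda''}$;
\item a reindexing of the edges gives the corresponding permutation of
the generators;
\item the Locality Condition of Section~\ref{sect:local} holds.
\end{enumerate}
\end{theorem}

The question is how far these properties determine $\Phi$. Two kinds of
change of variables enter the answer. A \emph{uniform change} $\Theta$
is specified by $\xi\in\Bbbk^*$ and $\varepsilon=\pm1$, and acts on
each $\F_\lambda$ by $\Theta_\lambda(X_j)=\xi X_j^\varepsilon$. The
second kind concerns \emph{self-folded} triangles, in which two sides
are the same edge $x$, the \emph{inner edge}, and the third side is a
\emph{loop} $y$. These occur only if $p\geq2$. A \emph{twist} $T$ is
specified by a M\"obius function $\phi\in\Bbbk(X)$ and a non-zero
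$\rho\in\Bbbk(X)$. It acts by
\begin{equation}\label{eq:twist}
T_\lambda(X_x)=\phi(X_x),\qquad T_\lambda(X_y)=\rho(X_x)X_y
\end{equation}
at each self-folded triangle of $\lambda$, and fixes all other
generators.

\begin{theorem}\label{thm:unique}
Suppose that $\chi(S)<-2$, and let
$\Psi_{\lambda\lambda'}\colon\F_{\lambda'}\to\F_\lambda$ be any family
of isomorphisms with properties \textup{(1)--(3)}. There exist a
uniform change $\Theta$ and a twist $T$ such that, for all $\lambda$
and $\lambda'$,
\[
\Psi_{\lambda\lambda'}=\Theta_\lambda\circ T_\lambda\circ
\Phi_{\lambda\lambda'}\circ T_{\lambda'}^{-1}\circ\Theta_{\lambda'}^{-1}.
\]
In particular,
\begin{equation}\label{eq:bai}
\Psi_{\lambda\lambda'}=\Theta_\lambda\circ
\Phi_{\lambda\lambda'}\circ\Theta_{\lambda'}^{-1}
\end{equation}
whenever $\lambda$ and $\lambda'$ have no self-folded triangle. If
$p=1$, this covers all pairs.
\end{theorem}

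Bai's theorem \cite[Theorem~2]{Bai}, restated in \cite[\S3.1]{Guo},
has the same hypotheses and asserts \eqref{eq:bai} for all pairs and
all $p$. We do not prove it in the cases left out above, because it
fails there.

\begin{proposition}\label{prop:counter}
If $\chi(S)<-2$ and $p\geq2$, there is a family with properties
\textup{(1)--(3)} for which no uniform change makes \eqref{eq:bai} true
for all pairs.
\end{proposition}

The general plan of our proof is Bai's: the commutation relations give
the shape of a diagonal exchange, and the pentagon relation determines
the remaining unknown function. There are two simplifications. First,
one explicit hexagon replaces the several triangulations found by
inspection in \cite{Bai}. Second, we evaluate the pentagon relation on
a \emph{side} of the pentagon instead of on its diagonals. This gives
at once the equation
\[
f\bigl(f(U)V\bigr)=f\bigl(g(V)U\bigr)\,f(V),
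\]
which a single power series expansion solves. The automorphism of order
five, the rewriting of its functional equation, and the three-case
analysis of \cite[Lemmas~11 and~12]{Bai} are no longer needed. The
proof of Theorem~\ref{thm:unique} uses no result of \cite{Bai}. It
relies only on Liu's construction of $\Phi$ and on the fact that
diagonal exchanges connect any two ideal triangulations
\cite{Pen,Hat}.

\medskip
\noindent\textit{Attribution:} Besides the plan, the following ideas
come from \cite{Bai}: Lemma~\ref{lem:degree} and its use with an edge
outside the square, the identities of Lemma~\ref{lem:relations}, the
comparison of coefficients leading to \eqref{eq:norm}, and the
treatment of annular exchanges in Section~\ref{sect:proof}.

\section{The Chekhov-Fock algebra}\label{sect:algebra}

For edges $j,k$ of $\lambda$, the integer $\sigma_{jk}=-\sigma_{kj}$ is
a sum over the triangles of $\lambda$. A triangle with sides $j,k,l$ in
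clockwise order contributes $1$ to each of $\sigma_{jk}$,
$\sigma_{kl}$, $\sigma_{lj}$, and $-1$ to their transposes. The
\emph{Chekhov--Fock algebra} has generators $X_j^{\pm1}$ and relations
\[
X_jX_k=q^{2\sigma_{jk}}X_kX_j,
\]
and $\F_\lambda$ is its division algebra of fractions. Primes will
refer to $\lambda'$. In view of (1) and (2), we label generators by
edges and forget the indexing.

The generator of an inner edge is central. Hence \eqref{eq:twist}
defines an automorphism of $\F_\lambda$ for each self-folded triangle.
When $\chi(S)<-2$, distinct self-folded triangles share no edge, so
these automorphisms commute, and $T_\lambda$ is their product.

For a set $J$ of edges, let $\F_J$ be the division subalgebra generated
by the $X_j$ with $j\in J$. Let $\delta_s$ be the automorphism that
multiplies $X_s$ by $q^2$ and fixes the other generators. Conjugation
by $X_e$ is then $\prod_s\delta_s^{\sigma_{es}}$. We say that $Y$ has
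\emph{degree $m$ in $X_s$} if $\delta_s(Y)=q^{2m}Y$.

\begin{lemma}\label{lem:degree}
If $s\notin J$ and $Y\in\F_{J\cup\{s\}}$ has degree $m$ in $X_s$, then
$Y\in\F_JX_s^m$.
\end{lemma}

\begin{proof}
Expand $Y$ as a skew Laurent series $\sum R_nX_s^n$ with $R_n\in\F_J$.
Then $(q^{2n}-q^{2m})R_n=0$ for every $n$.
\end{proof}

\section{The Locality Condition}\label{sect:local}

We recall the condition of \cite[\S2]{Bai}. The \emph{discrepancy span}
$D$ of a pair $(\lambda,\lambda')$ is the closure in $S$ of the union
of the triangles of $\lambda$ that are not triangles of $\lambda'$. We
also write $D$ for the set of edges of $\lambda$ that it contains. Call
two pairs \emph{alike} if an orientation-preserving diffeomorphism
between their spans matches the edges of both triangulations. The
Locality Condition has two parts. The first is:
\begin{itemize}
\item[(L1)] $\Psi_{\lambda\lambda'}(X_j')$ equals $X_j$ if the edge $j$
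is not in the span, and belongs to $\F_D$ if it is.
\end{itemize}
The second is that, for alike pairs, the elements
$\Psi_{\lambda\lambda'}(X_j')$ in $\F_D$ are given by the same rational
functions.

The span determines every commutation relation involving one of its
interior edges, but not the relations between two boundary edges. So
the words ``the same rational function'' need an interpretation; for
instance, one can require the same iterated Laurent expansion in
ordered monomials. We need only the following two consequences, for
alike diagonal exchanges. The proof in \cite{Bai} uses the condition in
the same two ways.
\begin{itemize}
\item[(L2)] If $\Psi_{\lambda\lambda'}(X_j')$ has degree $m$ in $X_s$
for one pair, it has for the other.
\item[(L3)] If $\Psi_{\lambda\lambda'}(X_j')$ equals $R$ or $RX_j$ for
one pair, where $R$ involves only interior edges of $D$, then the same
formula holds for the other.
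\end{itemize}

Uniform changes form a group. Replacing $\Psi$ by its \emph{conjugate}
$\Theta_\lambda^{-1}\circ\Psi_{\lambda\lambda'}\circ\Theta_{\lambda'}$
preserves (1), (2) and (L1)--(L3). Indeed, it replaces the image $Y$ of
$X_j'$ by $\xi\,\Theta_\lambda^{-1}(Y)^\varepsilon$. This element has
the same degrees as $Y$, and it has the form $R$ or $RX_j$ exactly when
$Y$ does, the new $R$ being determined by the old one and the span.

\section{Diagonal Exchanges}\label{sect:exchange}

From now on $\chi(S)<-2$. A \emph{diagonal exchange}
$\lambda\to\lambda'$ replaces the diagonal $i$ of a square $Q$, formed
by two triangles, with the other diagonal, which we also label $i$. Its
span is $Q$. Since $S$ has more than two triangles, at most one pair of
sides of $Q$ is identified. The exchange is \emph{embedded} if there is
no identification, \emph{annular} if two opposite sides are identified,
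and \emph{folded} if two adjacent sides are. Any two exchanges of the
same type are alike, possibly after reversing one of them. A folded
exchange creates or destroys exactly one self-folded triangle, and the
other types do neither.

In an embedded exchange, call a side $s$ of $Q$ \emph{positive} or
\emph{negative} according to the sign of $\sigma_{si}=\pm1$. The
exchange reverses these signs, and a half-turn of $Q$ swaps the two
sides of each sign.

By \cite[\S3]{Liu}, every exchange satisfies
\begin{equation}\label{eq:liu}
\Phi_{\lambda\lambda'}(X_i')=X_i^{-1},\qquad
\Phi_{\lambda\lambda'}(X_j')=r_j(X_i)X_j\quad(j\neq i).
\end{equation}
Here $r_j=1$ for $j$ outside $Q$, and the other $r_j\in\Bbbk(X)$ are
the same for alike exchanges. For an embedded exchange, $r_j=1+qX$ on
positive sides and $r_j=(1+qX^{-1})^{-1}$ on negative sides. For a
folded exchange, $r_j=X$ on the repeated side.

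By a \emph{polygon} in $S$ we mean a union of triangles of an ideal
triangulation, assembled as a polygon whose sides may be identified in
$S$. We number its vertices clockwise and write $uv$ for the edge from
$u$ to $v$. For $u<v<w$, the triangle $uvw$ thus contributes $1$ to
\[
\sigma_{uv,vw},\qquad \sigma_{vw,uw},\qquad \sigma_{uw,uv}.
\]
When we change the diagonals of a polygon, the triangulation outside it
stays fixed.

\begin{lemma}\label{lem:polygons}
The surface $S$ contains:
\begin{itemize}
\item[(a)] a hexagon with no sides identified;
\item[(b)] a pentagon in which only the sides $12$ and $34$ are
identified;
\item[(c)] if $p\geq2$, a pentagon in which only the sides $12$ and
$23$ are identified.
\end{itemize}
\end{lemma}

\begin{proof}
Glue $S$ from an ideal $N$-gon $v_0v_1\dots v_{N-1}$, with
$N=2-2\chi(S)\geq8$, according to a word made of blocks
$xyx^{-1}y^{-1}$ (each adding a handle) and $xyy^{-1}x^{-1}$ (each
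adding two punctures), followed by $zz^{-1}$ if $p$ is even. Any three
or more vertices span a polygon in $S$, two of whose sides are
identified only if they are paired sides of the $N$-gon. For (a), take
$v_0v_1v_2v_4v_5v_6$. For (b), take $v_0v_1v_kv_{k+1}v_6$, where
$v_kv_{k+1}$, with $k=2$ or $3$, is paired with $v_0v_1$. For (c), take
$v_{k-1}v_kv_{k+1}v_{k+3}v_{k+5}$, where the two sides at $v_k$ are
paired and indices are read modulo $N$.
\end{proof}

The heart of Theorem~\ref{thm:unique} is the case of embedded
exchanges.

\begin{proposition}[Main step]\label{prop:main}
Let $\Psi$ be as in Theorem~\ref{thm:unique}. After conjugation by a
uniform change, $\Psi$ agrees with $\Phi$ on every embedded exchange.
\end{proposition}

\section{Proof of Proposition \ref{prop:main}}\label{sect:main}

We work in the hexagon $123456$ of Lemma~\ref{lem:polygons}(a), where
all exchanges are embedded. We drop the subscripts of $\Psi$ when they
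are clear.

\begin{lemma}\label{lem:shape}
There are non-zero $f,g,h\in\Bbbk(X)$ such that, for every embedded
exchange,
\[
\Psi(X_i')=h(X_i),\qquad
\Psi(X_s')=
\begin{cases}
f(X_i)X_s&\text{if $s$ is a positive side,}\\
g(X_i)X_s&\text{if $s$ is a negative side.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Draw the diagonals $s=14$ and $e=15$, and exchange a diagonal of
$Q=1234$. The triangles adjacent to $e$ are $145$ and $156$, and $s$ is
the only edge of $Q$ that occurs in them. So conjugation by $X_e$ acts
on $\F_Q$ as $\delta_s$, and likewise after the exchange. By (L1) we
have $\Psi(X_e')=X_e$. Therefore, for each edge $j$ of $Q$, the element
$\Psi(X_j')\in\F_Q$ has degree $1$ in $X_s$ if $j=s$, and degree $0$
otherwise.

The side $s$ is positive if we exchange $13$, and negative if we
exchange $24$. By (L2), the statement on degrees thus holds for every
side $s$ of every embedded exchange. Lemma~\ref{lem:degree}, applied to
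the four sides in turn, shows that $\Psi(X_i')\in\Bbbk(X_i)$ and
$\Psi(X_s')\in\Bbbk(X_i)X_s$. By (L3), the function of $X_i$ is always
the same in the first case, and depends only on the sign of $s$ in the
second.
\end{proof}

\begin{lemma}\label{lem:relations}
There are $\eta,\kappa\in\Bbbk^*$ such that
\begin{equation}\label{eq:relations}
h(X)=\eta X^{-1},\qquad f(X)g(q^2X)=\kappa X,\qquad
f(X)g(\eta X^{-1})=1.
\end{equation}
\end{lemma}

\begin{proof}
Write $X=X_i$, and let $a$ and $b$ be the positive and the negative
side of one triangle of $\lambda$ in $Q$. Thus $X_aX=q^2XX_a$ and
$X_bX=q^{-2}XX_b$. The exchange makes $a$ negative, and it separates
$a$ from $b$, so that $\sigma'_{ab}=\sigma_{ab}+1$. Applying $\Psi$ to
the commutation relations of $X_a'$ with $X_i'$ and with $X_b'$ gives
\[
h(q^2X)=q^{-2}h(X),\qquad f(X)g(q^2X)=q^2f(q^{-2}X)g(X).
\]
So $h(X)$ has degree $-1$ and $f(X)g(q^2X)$ has degree $1$.
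Lemma~\ref{lem:degree} yields the first two identities. For the third,
reverse the exchange:
$X_a=\Psi\bigl(g(X_i')X_a'\bigr)=g(h(X))f(X)X_a$.
\end{proof}

\begin{lemma}\label{lem:pentagon}
In the division algebra generated by $U,V$ with $VU=q^2UV$,
\begin{equation}\label{eq:pentagon}
f\bigl(f(U)V\bigr)=f\bigl(g(V)U\bigr)\,f(V).
\end{equation}
\end{lemma}

\begin{proof}
Triangulate the pentagon $12345$ by $\{13,14\}$, and put $U=X_{13}$,
$V=X_{14}$ and $W=X_{15}$. Then $VU=q^2UV$. We follow the generator of
the side $15$ along the two paths
\begin{gather*}
\{13,14\}\to\{24,14\}\to\{24,25\},\\
\{13,14\}\to\{13,35\}\to\{25,35\}\to\{25,24\}.
\end{gather*}
This side is positive in each of the squares that contain it.

On the first path, the first exchange turns $V$ into $f(U)V$ and leaves
$W$ alone. The second turns $W$ into $f(f(U)V)W$. On the second path,
the first exchange turns $U$ into $g(V)U$ and $W$ into $f(V)W$. The
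second turns the latter into $f(g(V)U)f(V)W$, and the third leaves it
alone. By (1), the two results are equal.
\end{proof}

Write $\ord$ for the order of vanishing at $0$. By
\eqref{eq:relations}, $\ord f+\ord g=1$, so one of the two orders is at
most $0$. Conjugating $\Psi$ by the inversion $X_j\mapsto X_j^{-1}$
replaces $f(X_i)X_a$ by $X_af(X_i^{-1})^{-1}$. It therefore replaces
$f(X)$ by $f(q^{-2}X^{-1})^{-1}=g(\eta q^2X)$, whose order is $\ord g$.
Hence we may assume that $\ord f\leq0$.

\begin{lemma}\label{lem:linear}
If $\ord f\leq 0$, then $f(X)=1+\beta X$ for some $\beta\in\Bbbk^*$.
\end{lemma}

\begin{proof}
Let $m=\ord f$, and expand \eqref{eq:pentagon} in powers of $V$, with
coefficients in $\Bbbk(U)$. The three arguments of $f$ have positive
orders $1$, $1-m$ and $1$, so they can be substituted into the Laurent
series of $f$. Comparing orders gives $m=m(1-m)+m$, whence $m=0$ and
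$\ord g=1$. Comparing constant terms gives $f(0)=1$. Since $g$ is not
constant, neither is $f$, by \eqref{eq:relations}. So we can write
\[
f(X)=1+\alpha X^t+\cdots,\qquad g(X)=\gamma X+\cdots,
\]
with $t\geq1$ and $\alpha\gamma\neq0$. The terms in $V^t$ now give
$(f(U)V)^t=V^t+(\gamma VU)^t$, that is,
\begin{equation}\label{eq:norm}
f(U)f(q^2U)\cdots f(q^{2t-2}U)=1+\beta U^t,
\qquad \beta=\gamma^tq^{t(t+1)}\neq0.
\end{equation}

Let $u$ be a root of $1+\beta U^t$ in an algebraic closure of $\Bbbk$.
On each side of \eqref{eq:norm}, add up the orders of vanishing at all
the points $q^{2n}u$, $n\in\mathbb Z$, with poles counted negatively.
The $t$ factors on the left all contribute the same integer. The right
side contributes $1$, because its roots are simple and their ratios are
roots of unity, which $q$ is not. Thus $t=1$, and \eqref{eq:norm} is
the assertion.
\end{proof}

Conjugating by $X_j\mapsto\xi X_j$ replaces $f(X)$ by $f(\xi^{-1}X)$,
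so we can arrange that $f(X)=1+qX$. Apply \eqref{eq:relations} to this
normalized family. The third identity gives
$g(X)=(1+q\eta X^{-1})^{-1}$. The second becomes
$1+qX=\kappa X+\kappa q^{-1}\eta$, so $\eta=1$. Thus $f$, $g$ and $h$
are the functions occurring in $\Phi$, and
Proposition~\ref{prop:main} is proved. \qed

\section{Proof of the main Theorem \ref{thm:unique}}\label{sect:proof}

By Proposition~\ref{prop:main}, we may assume that $\Psi=\Phi$ on
embedded exchanges.

Consider the cycle of five exchanges in the pentagon of
Lemma~\ref{lem:polygons}(b). The one in the square $1234$ is annular
and the other four are embedded. By (1), $\Psi=\Phi$ on the annular one
too. By \eqref{eq:liu} and (L3), the same holds for all annular
exchanges.

If $p=1$, there are no other exchanges, and we are done because
exchanges connect any two ideal triangulations. The rest of this
section serves only to identify the twist when $p\geq2$.

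\begin{lemma}\label{lem:folded}
There are $\phi$ and $\rho$ as in \eqref{eq:twist} such that, for every
exchange $\lambda\to\lambda^*$ destroying a self-folded triangle,
$\Psi_{\lambda\lambda^*}=\tau\circ\Phi_{\lambda\lambda^*}$, where
$\tau$ is the automorphism \eqref{eq:twist} at that triangle.
\end{lemma}

\begin{proof}
In the pentagon of Lemma~\ref{lem:polygons}(c), the triangle $123$ is
self-folded, with inner edge $x=12=23$ and loop $y=13$. Let
\[
\lambda=\{13,14\},\quad \lambda^*=\{24,14\},\quad
\mu=\{13,35\},\quad \mu^*=\{25,35\}.
\]
The exchanges $\lambda\to\lambda^*$ and $\mu\to\mu^*$ are folded, while
$\lambda\to\mu$ and $\lambda^*\to\{24,25\}\to\mu^*$ are embedded. By
(1), one automorphism $\tau$ of $\F_\lambda$ therefore has two
expressions:
\[
\tau=\Psi_{\lambda\lambda^*}\circ\Phi_{\lambda^*\lambda}
=\Phi_{\lambda\mu}\circ(\Psi_{\mu\mu^*}\circ\Phi_{\mu^*\mu})
\circ\Phi_{\mu\lambda}.
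\]
Apply (L1) to each. The first shows that $\tau$ maps
$\F_{\{x,y,14,34\}}$ onto itself and fixes all the other generators,
among them $X_{45}$. The second, with \eqref{eq:liu}, shows that $\tau$
maps $\F_{\{x,y,14,15\}}$ onto itself and fixes
\[
(1+qX_{14}^{-1})^{-1}X_{45}\qquad\text{and}\qquad(1+qX_{14})X_{34}.
\]
Hence $\tau$ fixes $X_{14}$, and then $X_{34}$. It can move only $X_x$
and $X_y$.

The images of these two generators lie in both subalgebras, so they lie
in $\F_{\{x,y,14\}}$ by Lemma~\ref{lem:degree}. There, conjugation by
$X_{45}$ is $\delta_{14}^{-1}$ and conjugation by $X_{14}$ is
$\delta_y$. Since $\tau$ commutes with both conjugations,
Lemma~\ref{lem:degree} gives $\tau(X_x)=\phi(X_x)$ and
$\tau(X_y)=\rho(X_x)X_y$ for some non-zero $\phi,\rho\in\Bbbk(X)$. The
same reasoning applies to $\tau^{-1}$, so $\phi$ is a M\"obius
function.

This proves the lemma for one exchange. Its span has interior edges $x$
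and $y$, so by \eqref{eq:liu} the formulas for
$\tau\circ\Phi_{\lambda\lambda^*}$ have the form required in (L3). They
carry over to all alike exchanges.
\end{proof}

Let $T$ be the twist given by $\phi$ and $\rho$, and let
$\lambda\to\lambda'$ be any exchange. By \eqref{eq:liu}, the
automorphism \eqref{eq:twist} at a self-folded triangle common to
$\lambda$ and $\lambda'$ commutes with $\Phi_{\lambda\lambda'}$. So
$T_\lambda\circ\Phi_{\lambda\lambda'}\circ T_{\lambda'}^{-1}$ equals
$\Phi_{\lambda\lambda'}$ for an embedded or annular exchange, and
$\tau\circ\Phi_{\lambda\lambda'}$ for an exchange that destroys a
self-folded triangle. In each case it equals $\Psi_{\lambda\lambda'}$.
By (1), the equality extends to reverse exchanges and then to all
pairs. Undoing the conjugation of Proposition~\ref{prop:main} gives
Theorem~\ref{thm:unique}. \qed

\section{Proof of Proposition \ref{prop:counter}}\label{sect:counter}

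Put $c_j=2$ if $j$ is the inner edge of a self-folded triangle of
$\lambda$, and $c_j=1$ otherwise. Let $T_\lambda(X_j)=c_jX_j$ and
$\Psi_{\lambda\lambda'}
=T_\lambda\circ\Phi_{\lambda\lambda'}\circ T_{\lambda'}^{-1}$.
Properties (1) and (2) are clear.

We check the full Locality Condition, for an arbitrary pair. If $j$ is
outside the span, the triangles adjacent to it are common to $\lambda$
and $\lambda'$. Then $c_j=c_j'$ and $\Psi(X_j')=X_j$. An inner edge is
adjacent to only one triangle, so it lies in the span only if that
triangle does. Hence the span determines the constants $c_j$ and $c_j'$
of its edges $1,\dots,k$. If $\Phi(X_j')=f_j(X_1,\dots,X_k)$, then
\[
\Psi(X_j')=(c_j')^{-1}f_j(c_1X_1,\dots,c_kX_k).
\]
So $\Psi$ inherits property (3) from $\Phi$.

Suppose that \eqref{eq:bai} holds for all pairs. For a positive side
$a$ of an embedded exchange, $\Psi(X_a')=(1+qX_i)X_a$, whereas
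\eqref{eq:bai} gives $(1+q\xi X_i)X_a$ if $\varepsilon=1$ and
$(1+q^{-1}\xi X_i^{-1})^{-1}X_a$ if $\varepsilon=-1$. Thus $\Theta$ is
the identity and $\Psi=\Phi$. But Lemma~\ref{lem:polygons}(c) provides
an exchange that destroys a self-folded triangle, with inner edge $x$
and loop $i$. For this exchange,
\[
\Phi(X_x')=X_iX_x,\qquad \Psi(X_x')=2X_iX_x,
\]
a contradiction. \qed

\begin{remark}
In \cite[\S5]{Bai}, a pentagon with two adjacent sides identified is
treated in the same way as that of Lemma~\ref{lem:polygons}(b).
However, two of its five exchanges are folded, so the pentagon relation
only compares them with each other. The twist disappears if one adds
the Fusion Relation of \cite{BBL}, which obtains the formulas for
non-embedded exchanges from those for embedded ones by gluing sides.
Under that stronger hypothesis, Proposition~\ref{prop:main} alone gives
\eqref{eq:bai} for all pairs and all $p$.
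\end{remark}

\begin{thebibliography}{99}

\bibitem{Bai}
H.~Bai, \emph{A uniqueness property for the quantization of
Teichm\"uller spaces}, Geom. Dedicata \textbf{128} (2007), 1--16. All
references are to the version arXiv:math/0509679.

\bibitem{BBL}
H.~Bai, F.~Bonahon and X.~Liu, \emph{Local representations of the
quantum Teichm\"uller space}, arXiv:0707.2151.

\bibitem{BL}
F.~Bonahon and X.~Liu, \emph{Representations of the quantum
Teichm\"uller space and invariants of surface diffeomorphisms}, Geom.
Topol. \textbf{11} (2007), 889--937.

\bibitem{CF}
L.~O.~Chekhov and V.~V.~Fock, \emph{A quantum Teichm\"uller space},
Theoret. and Math. Phys. \textbf{120} (1999), 1245--1259.

\bibitem{Guo}
R.~Guo, \emph{A survey of quantum Teichm\"uller space and Kashaev
algebra}, arXiv:1107.5069.

\bibitem{Hat}
A.~Hatcher, \emph{On triangulations of surfaces}, Topology Appl.
\textbf{40} (1991), 189--194.

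\bibitem{Kas}
R.~M.~Kashaev, \emph{Quantization of Teichm\"uller spaces and the
quantum dilogarithm}, Lett. Math. Phys. \textbf{43} (1998), 105--115.

\bibitem{Liu}
X.~Liu, \emph{The quantum Teichm\"uller space as a noncommutative
algebraic object}, J. Knot Theory Ramifications \textbf{18} (2009),
705--726; arXiv:math/0408361.

\bibitem{Pen}
R.~C.~Penner, \emph{The decorated Teichm\"uller space of punctured
surfaces}, Comm. Math. Phys. \textbf{113} (1987), 299--339.

\end{thebibliography}

\end{document}
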